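\documentclass[a4paper,centertags,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tL}{t_{\mathcal L}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
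\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Partial Bergman kernels and arbitrary Levi signature]
{Semi-classical asymptotics of partial Bergman kernels at boundaries of arbitrary Levi signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bergman kernel of high powers of a positive line bundle near the boundary of a smooth domain $M$. If $M$ has a transversal holomorphic $\R$-action, we prove the expansion of Hsiao, Li and Marinescu for partial Bergman kernels without their hypothesis on the Levi form, and we find the largest frequency window for it. If $M$ is a pseudoconcave domain in a polarized projective manifold, no symmetry is needed: the kernel has a complete expansion at all positive boundary frequencies below the normal derivative of an extremal function, and it is $O(k^{-\infty})$ above it. For general $M$, finitely many sections with a peak at a boundary point already force the expansion there. As an application we obtain the leading asymptotics of the full Bergman kernel uniformly up to the boundary.
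\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $M'$ be a complex manifold of dimension $n\geq2$ with complex structure $J$ and a volume form $dv$. Let $M\Subset M'$ be a domain with smooth non-empty boundary $X$, and let $(L,h^L)$ be a holomorphic line bundle on $M'$ with positive curvature $R^L$. We write $H^0_{(2)}(M,L^k)$ for the space of square integrable holomorphic sections, and
\[\Pi_k:L^2(M,L^k)\to H^0_{(2)}(M,L^k)\]
for the Bergman projection. For fixed $k$ and strictly pseudoconvex $M$, its kernel is described by the theorems of Fefferman \cite{Fe74} and Boutet de Monvel--Sj\"ostrand \cite{BS76}. For $k\to\infty$ and no boundary, it is described by those of Tian, Catlin and Zelditch \cite{Ti90,Ca99,Ze98}. Much less is known when $k\to\infty$ and the Levi form has negative directions, because no spectral gap is available. Hsiao, Li and Marinescu raised the following problem \cite[Question 1.1]{HLM22}.

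\begin{question}
How do the kernel of $\Pi_k$ and its partial versions behave near $X$ as $k\to\infty$?
\end{question}

Their answer \cite[Theorem 1.5]{HLM22} is a complete expansion for a package of Fourier modes. It has two hypotheses: $M$ carries a transversal holomorphic $\R$-action, and $R^L$ dominates the Levi form in a sense recalled in Remark~\ref{r:compare}. Earlier, Berman \cite{Be10} had found the leading term of the full kernel for strictly pseudoconcave domains in projective manifolds, under a compatibility condition between $R^L$ and the Levi form. On CR manifolds, Hsiao \cite{Hs18} obtained microlocal expansions of Szeg\H{o} kernels under a spectral gap condition. In this paper we remove the second hypothesis of \cite{HLM22}. For domains in projective manifolds we remove both.

We need some notation to state the results. Let $\rho$ be a defining function with $M=\{\rho<0\}$, and let $\cL=\pr\ddbar\rho|_{T^{1,0}X}$ be the Levi form. We call $M$ \emph{pseudoconcave} if $\cL$ has at least one negative eigenvalue at every point. For a local holomorphic frame $s$ we write $|s|^2=e^{-2\phi}$, so that $R^L=2\pr\ddbar\phi$. For $x\in X$ put
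\[\tL(x)=\sup\{t>0:\ R^L_x+2t\cL_x>0\text{ on }T^{1,0}_xX\}\in(0,\infty],\]
and define $\beta(x,t)$ by
\begin{equation}\label{e:beta}
\beta(x,t)\,dv=\frac{4t}{(2\pi)^n}\,\frac{(iR^L+2it\,\pr\ddbar\rho)^{n-1}}{(n-1)!}\wedge i\pr\rho\wedge\ddbar\rho .
\end{equation}
If $dv$ comes from a Hermitian metric and $|d\rho|=1$ on $X$, then $\beta=(2\pi)^{-n}\,2t\det(R^L+2t\cL)$, the determinant being taken on $T^{1,0}X$. The variable $t$ is a frequency: it belongs to sections whose length decays like $e^{kt\rho}$ inside $M$.

All our expansions near a point $p\in X$ have the form
\begin{equation}\label{e:FIO}
k^{n+1}\int_0^\infty e^{ik\Psi(x,y,t)}\,b(x,y,t,k)\,dt,\qquad b\sim\sum_{j\geq0}k^{-j}b_j(x,y,t),
\end{equation}
in the unitary frame $e^{k\phi}s^k$. The amplitude is supported in a fixed compact set on which $x,y$ are near $p$ and $0<t<\tL(p)$. The phase is
\begin{equation}\label{e:phase}
i\Psi(x,y,t)=2\phi(x,y)-\phi(x)-\phi(y)+2t\rho(x,y).
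\end{equation}
Here $\phi(x,y)$ and $\rho(x,y)$ are almost holomorphic polarizations, taken after replacing $\rho$ by $\rho+C\rho^2$ with $C$ large. One has
\begin{equation}\label{e:imphase}
\im\Psi\geq c|x-y|^2-t\rho(x)-t\rho(y).
\end{equation}
We write $R_k\equiv R_k'$ if the two kernels differ by $O(k^{-\infty})$ in $\cC^\infty(\ol M\times\ol M)$.

We begin with the symmetric case.

\begin{assumption}\label{a:sym}
There is a holomorphic $\R$-action on $M'$ that preserves $M$ and $dv$ and lifts to a holomorphic action on $L$ preserving $h^L$. Its generator $T$ is transversal to $T^{1,0}X\oplus T^{0,1}X$ in $\C TX$, and $JT$ points into $M$.
\end{assumption}

We then choose $\rho$ invariant, with $d\rho(JT)=-1$ on $X$. The action on sections of $L^k$ has generator $\nabla_T+ik\mu$, where $\mu$ is an invariant real function; $\mu=-JT\phi$ in an invariant frame. Put
\[D_k=\tfrac1{ik}\nabla_T+\mu,\qquad \Pi_{k,\tau}=\tau(D_k)\Pi_k,\qquad t_*=\min_X\,(\mu+\tL).\]
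The operator $kD_k$ is the operator $-iT_M$ of \cite{HLM22}.

\begin{theorem}\label{t:sym}
Suppose that Assumption~\ref{a:sym} holds. Let $\tau\in\cC^\infty_c(\R)$, and let $p\in\ol M$ satisfy $\mu(p)\notin\supp\tau$. The following holds for all smooth $\chi$ supported sufficiently close to $p$.
\begin{itemize}
\item[(a)] If $p\in M$, then $\chi\Pi_{k,\tau}\equiv0$.
\item[(b)] If $p\in X$ and $\supp\tau\subset(-\infty,t_*)$, then modulo $\equiv$ the kernel of $\chi\Pi_{k,\tau}$ has the form \eqref{e:FIO}, with
\[b_0(x,x,t)=\chi(x)\,\tau(\mu(x)+t)\,\beta(x,t),\qquad x\in X.\]
\item[(c)] If $p\in X$ and $\supp\tau\subset(\mu(p)+\tL(p),\infty)$, then $\chi\Pi_{k,\tau}\equiv0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:compare}
(i) Assumption 1.3 of \cite{HLM22} requires $\max_X\mu<t_*$, and the cut-off there is supported at positive frequencies between these two numbers. Its support misses $\mu(\ol M)$. Indeed, an interior maximum of $\mu$ is a zero of $T$, and $\mu$ vanishes at such points in the setting of \cite{HLM22}, where $L$ has invariant local frames. So (a) and (b) apply at every point. They give the expansion of \cite[Theorem 1.5]{HLM22}, with the phase in the form \eqref{e:phase} and the variable $t$ shifted by $\mu$.

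(ii) Since $t_*>\min_X\mu$, part (b) always produces non-zero boundary terms. Section~\ref{s:example} gives domains with $\max_X\mu\geq t_*$.

(iii) Part (c), applied where $\mu+\tL$ is minimal, shows that $t_*$ cannot be replaced by a larger number in (b).
\end{remark}

Without symmetry we select frequencies locally. Let $T$ be any real vector field near $p\in X$ with $T\rho=0$, and with $d\rho(JT)=-1$ on $X$. Put $D_k=\frac1{ik}\nabla_T$ and $A_k=\chi\,\tau(D_k)\chi$, where $\tau(D_k)$ is the Fourier multiplier along $T$ defined in Section~\ref{s:cutoff}. A family of operators is \emph{negligible} if it is $O(k^{-\infty})$ from $L^2$ to $\cC^m(\ol M)$ for every $m$. We also use the symbol $\Pi_k$ for the orthogonal projection onto a given closed subspace $\cH_k\subset H^0_{(2)}(M,L^k)$.

\begin{definition}\label{d:regular}
Let $\mathcal I\subset(0,\tL(p))$ be an open interval. We say that $\Pi_k$ is \emph{regular} at $p$ on $\mathcal I$ if $A_k\Pi_k-\cB_k$ is negligible for all $\tau\in\cC^\infty_c(\mathcal I)$ and all $\chi$ supported sufficiently close to $p$. Here $\cB_k$ is given by the local construction of Section~\ref{s:local}. Its kernel has the form \eqref{e:FIO}, with $b_0(x,x,t)=\chi(x)^2\tau(t)\beta(x,t)$ for $x\in X$. We say that $\Pi_k$ \emph{vanishes} at $p$ on an open interval if $A_k\Pi_k$ is negligible for all $\tau$ supported in it and all such $\chi$.
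\end{definition}

\begin{assumption}\label{a:proj}
The manifold $M'$ is connected and projective, and either
\begin{itemize}
\item[(a)] $M$ is arbitrary and $\cH_k=H^0(M',L^k)|_M$, or
\item[(b)] $M$ is pseudoconcave and $\cH_k=H^0_{(2)}(M,L^k)$.
\end{itemize}
\end{assumption}

In both cases the elements of $\cH_k$ are holomorphic on a fixed neighbourhood of $\ol M$. There we define the extremal function
\begin{equation}\label{e:G}
G(x)=\sup\Big\{\tfrac1k\log|u(x)|:\ k\geq1,\ u\in\cH_k,\ \sup_M|u|\leq1\Big\}.
\end{equation}

\begin{theorem}\label{t:proj}
Suppose that Assumption~\ref{a:proj} holds. The limit
\[\sigma(p)=\lim_{x\to p,\ x\notin\ol M}G(x)/\rho(x)\]
exists at every $p\in X$ and defines a continuous function with $0<\sigma\leq\tL$. At every $p\in X$ the projection $\Pi_k$ is regular on $(0,\sigma(p))$ and vanishes on $(\sigma(p),\infty)$. The remainders are $\equiv0$.

For arbitrary $M$, the projection onto $H^0_{(2)}(M,L^k)$ is also regular at $p$ on $(0,\sigma(p))$, where $\sigma$ is the function of case {\rm(a)}.
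\end{theorem}

One might expect the expansion to hold on all of $(0,\tL(p))$. This is false: for the complement of an ellipsoid in $\C\mathbb P^n$ one can have $\sigma<\tL$ almost everywhere (Section~\ref{s:example}).

Our third result needs no assumption on $M'$. We call $(p,t)\in X\times(0,\infty)$ a \emph{peak} if, for some $m$, there are bounded holomorphic sections $s_0,\dots,s_n$ of $L^m$ and $s'$ of $L^{m+1}$ on $M$ with the following properties. They extend holomorphically near $p$, we have $s'(p)\neq0$, the quotients $s_1/s_0,\dots,s_n/s_0$ are coordinates centred at $p$, and
\[|s_0(p)|=1,\qquad |s_0|\leq1-c\dist(\cdot,p)^2\ \text{on }M,\qquad d\log|s_0|=mt\,d\rho\ \text{at }p.\]

\begin{theorem}\label{t:peak}
Let $\cH_k=H^0_{(2)}(M,L^k)$. If $(p,t)$ is a peak, then $t<\tL(p)$ and $\Pi_k$ is regular at $p$ on an interval containing $t$. The converse holds if $M$ is pseudoconcave, and it also holds under Assumption~\ref{a:sym}.
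\end{theorem}

\subsection{Applications}
At leading order we can include the transition frequencies $t=0$ and $t=\sigma(p)$. Let $x\mapsto x'$ be a smooth retraction onto $X$ of a closed collar of $X$ in $\ol M$.

\begin{theorem}\label{t:full}
The following asymptotics hold uniformly on the collar.
\begin{itemize}
\item[(a)] Under Assumption~\ref{a:sym}, for every $\tau\in\cC^\infty_c((-\infty,t_*))$,
\[\Pi_{k,\tau}(x,x)=k^{n+1}\int_0^\infty\tau(\mu(x')+t)\,e^{2kt\rho(x)}\beta(x',t)\,dt+o(k^{n+1}).\]
\item[(b)] Under Assumption~\ref{a:proj},
\[\Pi_k(x,x)=k^{n+1}\int_0^{\sigma(x')}e^{2kt\rho(x)}\beta(x',t)\,dt+o(k^{n+1}).\]
\end{itemize}
\end{theorem}

Let $dS$ be the measure on $X$ given by $dv=d\rho\wedge dS$.

\begin{corollary}\label{c:measure}
Under Assumption~\ref{a:proj}, the measures $k^{-n}\Pi_k(x,x)\,dv$ on $\ol M$ converge weakly to
\[\frac1{n!}\Big(\frac{i}{2\pi}R^L\Big)^n\Big|_M+\Big(\int_0^{\sigma}\frac{\beta(\cdot,t)}{2t}\,dt\Big)dS.\]
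In particular, $k^{-n}\dim\cH_k$ converges to the mass of this measure.
\end{corollary}

Berman \cite{Be10} proved this limit, with $\tL$ in place of $\sigma$, under his compatibility condition. Under the same condition he obtained the boundary scaling limit along a subsequence at almost every point. He showed that some condition is needed and left general domains open. For pseudoconcave $M$, the holomorphic Morse inequality of \cite{Be05}, recently reproved in \cite{HMZ26}, bounds $\dim H^0(M,L^k)$ by the expression with $\tL$. By Corollary~\ref{c:measure}, in the projective case this bound is attained exactly when $\sigma=\tL$.

Our local construction carries the contour method of Berman, Berndtsson and Sj\"ostrand \cite{BBS08} over to the boundary, by means of a weighted Cauchy--Fantappi\`e formula in the spirit of \cite{BA82}. It reduces each expansion to the approximation of certain wave packets by holomorphic sections. In the symmetric case this approximation follows from a partial spectral gap for the $\ddbar$-Neumann Laplacian (Proposition~\ref{p:gap}), whose absence is pointed out in \cite{HLM22} as a main obstacle. The study of $G$ uses Demailly's approximation argument \cite{De92} and a variant of Walsh's translation argument \cite{Wa68}. The upper bound in Theorem~\ref{t:full}(b) uses the scaling of \cite{Be05,Be10}.

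Two matters remain open. At the transition frequencies we obtain only the leading term. And for $H^0_{(2)}(M,L^k)$ on a domain that is neither symmetric nor pseudoconcave, we have sufficient conditions for regularity but do not prove that they are necessary.

\section{Set up}

\subsection{Notations}\label{s:notation}
The constants $c,C>0$ do not depend on $k$. We write $\norm\cdot$ for the norm of $L^2(M,L^k)$ and for the operator norm on this space, and $\rho_+=\max(\rho,0)$. In a holomorphic frame we write $u=\hat u\,s^k$, so that $|u|=|\hat u|e^{-k\phi}$. The $\cC^m$ norms of sections are taken in finitely many fixed unitary frames.

A family $R_k$ is \emph{tempered} if, for each $m$, its norm from $L^2$ to $\cC^m(\ol M)$ grows at most polynomially in $k$. If $R_k$ and $R_k'$ are tempered, all derivatives of the kernel of $R_kR_k'^*$ grow at most polynomially. We use the following consequences of the interpolation inequalities. A function which is $O(k^{-\infty})$ in $L^2$, and whose derivatives grow polynomially, is $O(k^{-\infty})$ in $\cC^\infty$. If $\norm{R_k}=O(k^{-\infty})$, then $R_k$ is negligible provided it is tempered, and $R_k\equiv0$ provided the derivatives of its kernel grow polynomially.

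Let $\rho(x)\leq-1/k$. Then $M$ contains a polydisc centred at $x$ with $n-1$ radii $ck^{-1/2}$ and one radius $c\min(|\rho(x)|,k^{-1/2})$. In a frame in which $\phi$ vanishes to second order at $x$, the mean value inequality gives
\begin{equation}\label{e:mean}
|u(x)|^2\leq Ck^{n-1}\big(k+\rho(x)^{-2}\big)\norm u^2,\qquad u\in H^0_{(2)}(M,L^k).
\end{equation}

We use the $L^2$ estimate of H\"ormander and Demailly \cite{Ho65,De82} in the following form. Let $Y$ be projective or Stein, with a K\"ahler form $\omega$. Let $E$ be a line bundle with a possibly singular metric such that $iR^E+\mathrm{Ric}\,\omega\geq\gamma\omega$ with $\gamma>0$. Then every $\ddbar$-closed $E$-valued $(0,1)$-form $g$ in $L^2$ equals $\ddbar w$ for some $w$ with $\int|w|^2\leq\gamma^{-1}\int|g|^2$.

\subsection{Frequency cut-offs and wave packets}\label{s:cutoff}
Let $p\in X$. Let $T$ be a real vector field near $p$ with $T\rho=0$, and suppose that $N:=-JT$ satisfies $N\rho=1$ on $X$. Let $\mu$ be a smooth real function and $D_k=\frac1{ik}\nabla_T+\mu$. This covers both situations of the introduction.

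On a box around $p$ choose coordinates such that $T=\pr/\pr\theta$ and $\rho$ is another coordinate. Choose a unitary frame $\mathbf e$ with $\nabla_T\mathbf e=-i\mu\mathbf e$. In the frame $\mathbf e^k$ we have $D_k=\frac1{ik}\pr_\theta$, and we define $\tau(D_k)$ as a Fourier multiplier in $\theta\in\R$. It is a convolution along curves on which $\rho$ is constant, and it commutes with the coordinate derivatives. For real $\chi$ supported in the box, $A_k=\chi\tau(D_k)\chi$ therefore acts on each $\cC^m(\ol M)$ with polynomial bounds.

\begin{lemma}\label{l:packet}
Let $f=e^{k\Phi}g\,\mathbf e^k$, where $g$ is supported in the box and $\Phi,g$ depend smoothly on a point $y$ and on further parameters in a compact set. Suppose that $\re\Phi(x)\leq-c|x-y|^2$ for $x\in\ol M$, and that the frequency $\xi=-i\pr_\theta\Phi(y)$ is real.
\begin{itemize}
\item[(a)] $\norm{(D_k-\xi)^jf}=O(k^{-j/2})$ for every $j$.
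\item[(b)] $A_kf=e^{k\Phi}g'\mathbf e^k+O(k^{-\infty})$ in $\cC^\infty$, jointly in $x\in\ol M$ and the parameters. Here $g'\sim\sum k^{-l}g'_l$ vanishes when $\xi\notin\supp\tau$, and $g_0'=\chi^2\tau(\xi)g$ at $x=y$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $q=-i\pr_\theta\Phi-\xi$ vanishes at $x=y$. Hence
\[e^{-k\Phi}(D_k-\xi)^je^{k\Phi}g=\big(q+\tfrac1{ik}\pr_\theta\big)^jg=\sum_{l\leq j}k^{-l}g_{j,l},\]
where $g_{j,l}$ vanishes to order at least $j-2l$ at $x=y$. This gives (a).

For (b), replace $g$ by $\chi g$. Taylor's formula for $\tau$ at $\xi$, the spectral theorem and (a) give
\[\tau(D_k)f=\sum_{j<m}\frac{\tau^{(j)}(\xi)}{j!}(D_k-\xi)^jf+O(k^{-m/2})\quad\text{in }L^2.\]
For each $l$, take a Borel sum along $x=y$ of the series $\sum_j\tau^{(j)}(\xi)g_{j,l}/j!$, and multiply it by $\chi$. This defines $g_l'$. The resulting error is $O(k^{-\infty})$ in $L^2$ and has polynomially bounded derivatives, so it is $O(k^{-\infty})$ in $\cC^\infty$.
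\end{proof}

\section{Local expression of the Bergman projection near the boundary}\label{s:local}

\subsection{The phase function}
Fix $p\in X$ and a compact interval $I\subset(0,\tL(p))$. Near $p$ replace $\rho$ by $\rho+C\rho^2$; this changes neither $\cL$ nor $d\rho$ on $X$. For large $C$, the function $\phi_t=\phi+t\rho$ is strictly plurisubharmonic on a coordinate ball $U$ around $p$, for all $t$ in a neighbourhood $I'$ of $I$. We may take $U$ as small as we like.

A smooth function of $(x,y,t)$ is \emph{flat} if it vanishes to infinite order on $x=y$. A \emph{polarization} of $f(x)$ is a function $f(x,y)$ with $f(x,x)=f(x)$ such that $\ddbar_xf$ and $\pr_yf$ are flat. We take those of $\phi$ and $\rho$ Hermitian. Taylor's formula gives
\begin{equation}\label{e:taylor}
2\re\phi_t(x,y)=\phi_t(x)+\phi_t(y)-\pr\ddbar\phi_t(x-y,\ol{x-y})+O\big((1+t)|x-y|^3\big).
\end{equation}
Hence \eqref{e:imphase} holds on $U\times U\times I$.

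Let $\cA$ be the algebra of smooth functions $a(x,y,t)$ for which $\ddbar_xa$ is flat. It is stable under differentiation and under division by non-vanishing elements. For $a\in\cA$,
\begin{equation}\label{e:div}
a(x,y,t)=a(y,y,t)+\sum_j(x_j-y_j)a_j+\text{flat},\qquad a_j=\int_0^1(\pr_{x_j}a)(y+r(x-y),y,t)\,dr\in\cA.
\end{equation}
In this way we obtain $\zeta(x,y,t)\in\cA^n$, affine in $t$, with
\begin{equation}\label{e:zeta}
2\phi_t(x,y)-2\phi_t(y)=\zeta\cdot(x-y)+\text{flat}.
\end{equation}
On $\C^n_y\times\C^n_\zeta$ consider the holomorphic volume form
\[\Omega=\frac1{n!}\Big(\frac i{2\pi}\sum_jdy_j\wedge d\zeta_j\Big)^n.\]
For fixed $x$, pull it back to $X\times I$ by $(y,t)\mapsto(y,\zeta(x,y,t))$. We orient $X\times I$ by letting $t$ play the role of $\rho$. At $y=x$ we have $\sum dy_j\wedge d\zeta_j=2\pr\ddbar\phi_t+2\pr\rho\wedge dt$ modulo terms in $dy_j\wedge dy_l$. So \eqref{e:beta} gives
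\begin{equation}\label{e:Omega}
\Omega=\varpi(x,y,t)\,dS(y)\,dt,\qquad\varpi\in\cA,\qquad\varpi(y,y,t)=\beta(y,t)/2t.
\end{equation}
In particular $\varpi\neq0$ if $U$ is small. For $a\in\cA$ with compact support in $(y,t)\in(X\cap U)\times I^\circ$, put
\[H[a]u(x)=\Big(k^n\int_{X\times I}a(x,y,t)\,\hat u(y)\,e^{k\zeta\cdot(x-y)}\,\Omega\Big)s^k.\]

We write $R_ku\approx R_k'u$ if the difference is $O(k^{-\infty})\norm u_{L^2(M\cap U)}$ in $\cC^\infty$ on compact subsets of $\ol M\cap U$, for all $u$ holomorphic on $M\cap U$. By translating $u$ slightly, it is enough to prove such relations for $u$ holomorphic across $X$. Let $\ol Z$ be a $(0,1)$-vector field with $\ol Z\rho=1$ on $U$. Since $\ol Z\hat u=0$, the divergence theorem gives
\begin{equation}\label{e:trace}
\Big|\int_X\hat u\,e^{-k\phi}g\,dS\Big|\leq Ck\norm g_{\cC^1}\norm u_{L^2(M\cap U)}
\end{equation}
for $g$ supported in a fixed compact subset of $X\cap U$. Hence $H[a]u\approx0$ if $a$ is flat. Likewise, an amplitude of size $k^{-m}$ with $m$ large contributes an arbitrarily high negative power of $k$.

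\subsection{A Cauchy--Fantappi\`e formula}
Let $\tau\in\cC^\infty_c(\R)$ with $\mu(p)\notin\supp\tau$. Suppose that $\Sigma=\{t>0:\mu(p)+t\in\supp\tau\}$ lies in $I^\circ$. Fix $\kappa\in\cC^\infty_c((X\cap U)\times I^\circ)$ equal to $1$ near $\{p\}\times\Sigma$.

\begin{lemma}\label{l:CF}
If $\chi$ is supported sufficiently close to $p$, then $A_ku\approx A_kH[\kappa]u$.
\end{lemma}

\begin{proof}
Choose a smooth function $\lambda(t)\geq0$ which vanishes on $I$ and equals $C(1+t)$ outside $I'$. For $r\geq0$ put $\zeta_r=\zeta+(\lambda(t)+r)\ol{(y-x)}$. If $C$ is large and $U$ is small, \eqref{e:taylor} and \eqref{e:zeta} give
\begin{equation}\label{e:good}
\re\zeta_r\cdot(x-y)\leq\phi_t(x)-\phi_t(y)-c(1+t+r)|x-y|^2,\qquad t,r\geq0.
\end{equation}
Consider the cycle
\[\Gamma=(\ol M\times\{0\})\cup(X\times[0,\infty))\]
in the variables $(y,t)$, oriented as above. On it $\phi_t(y)=\phi(y)$. Let $\chi_0\in\cC^\infty_c(U)$ equal $1$ near $p$ and on the support of $\kappa$.

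Fix $x\in M$ near $p$. The form $\Xi=k^n\hat u(y)e^{k\zeta\cdot(x-y)}\Omega$ is holomorphic of top degree in $(y,\zeta)$, hence closed. Pull it back to $\Gamma\times[0,\infty)$ by $(y,t,r)\mapsto(y,\zeta_r)$. By \eqref{e:good} it decays like $e^{kt\rho(x)}$ as $t\to\infty$.

As $r\to\infty$, the integral of $\chi_0\Xi$ over $\Gamma\times\{r\}$ tends to $\hat u(x)$. Indeed, the part over $X\times[0,\infty)$ tends to $0$ because $x\notin X$. On $M$ the leading term of $\Omega$ is $(r/\pi)^n$ times Lebesgue measure, and $(kr/\pi)^ne^{-kr|x-y|^2}$ is an approximate identity. Stokes' formula therefore gives
\begin{equation}\label{e:CF}
\hat u(x)=\int_{\Gamma\times\{0\}}\chi_0\,\Xi\ \pm\int_{\Gamma\times[0,\infty)}d\chi_0\wedge\Xi .
\end{equation}
In the last integral $|x-y|\geq c$. By \eqref{e:good} and \eqref{e:trace}, it is exponentially small for $x\in\ol M\cap\supp\chi$, with all derivatives.

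Since $\lambda=0$ on $I$, it remains to show that $A_k$ annihilates $\int_\Gamma(\chi_0-\kappa)\Xi$ up to $\approx$. For fixed $(y,t)$, the integrand is $k^n\hat u(y)e^{-k\phi_t(y)}$ times the section
\[f(x)=\exp\big(k\zeta_0\cdot(x-y)+k\phi_t(y)\big)\,g(x)\,s^k,\]
where $g$ has polynomial growth in $t$. Put $h=k(1+t)$. By \eqref{e:good}, $|f|\leq|g|e^{-ch|x-y|^2}$ on $\ol M$. If $y$ lies outside a fixed neighbourhood of $\supp\chi$, then $\chi f$ is exponentially small in $h$.

Now let $y$ be near $p$. The covariant logarithmic derivative of the exponential factor at $x=y$ is $2kt\,\pr\rho$, and $2\pr\rho(T)=iN\rho$. So the frequency of $f$ is
\begin{equation}\label{e:freq}
\xi=\mu(y)+t\,N\rho(y).
\end{equation}
On $\Gamma$ this equals $\mu(y)+t$. Where $\kappa\neq1$ we thus have $\dist(\xi,\supp\tau)\geq c(1+t)$. Apply Lemma~\ref{l:packet}(a) with $h$ in place of $k$, and use the spectral theorem:
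\[\norm{A_kf}\leq C_j(1+t)^{-j}\norm{(D_k-\xi)^j\chi f}\leq C_jh^{C-j/2}\qquad\text{for all }j.\]
The derivatives of $f$ in $x$ and $y$ are of the same form, up to powers of $h$. Hence $A_kf=O(h^{-\infty})$ with all derivatives. We integrate over $\Gamma$, using \eqref{e:trace} on $X$, and obtain the lemma.
\end{proof}

\subsection{The local kernel}

\begin{lemma}\label{l:K}
There is an operator $K_k$ with kernel of the form \eqref{e:FIO} such that $K_ku\approx H[\kappa]u$. Its coefficients $b_j$ are polarizations, supported in a fixed compact subset of $U\times U\times I^\circ$, and $b_0(y,y,t)=\kappa(y,t)\beta(y,t)$ for $y\in X$.
\end{lemma}

\begin{proof}
We first reduce a general amplitude $a\in\cA$ to one that does not depend on $x$. By \eqref{e:Omega}, the forms $dy_l,d\zeta_l$ are a complex coframe on $(X\cap U)\times I$. Let $V_j$ be the vector field with $V_jy_l=0$ and $V_j\zeta_l=\delta_{jl}$. Its coefficients lie in $\cA$. We have $V_j\hat u=0$ and $d(\iota_{V_j}\Omega)=0$, so integration by parts gives
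\[H[(x_j-y_j)a]u=-k^{-1}H[V_ja]u.\]
Iterating this together with \eqref{e:div}, we get $H[a]u\approx H[a^\flat]u$. Here $a^\flat\sim\sum k^{-l}a^\flat_l(y,t)$ with $a_0^\flat=a(y,y,t)$, and each $a_l^\flat$ depends only on the jet of $a$ at $(y,y,t)$.

Now let $b(x,y,t)$ be a compactly supported polarization, and let $K[b]$ be the operator \eqref{e:FIO} with this amplitude. In the frame $s^k$ it is
\[\hat u\mapsto k^{n+1}\int_I\int_Me^{kF}b\,\hat u(y)\,dv(y)\,dt,\qquad F=2\phi_t(x,y)-2\phi(y).\]
The function $\ol Z_yF\in\cA$ equals $2t$ at $x=y$, so it does not vanish if $U$ is small. Since $\ol Z\hat u=0$,
\[\int_Me^{kF}b\,\hat u\,dv=\frac1k\int_Xe^{kF}\frac b{\ol ZF}\,\hat u\,dS-\frac1k\int_Me^{kF}\dv\Big(\frac b{\ol ZF}\,\ol Z\Big)\hat u\,dv.\]
We iterate this identity. For $y\in X$ the difference $F-\zeta\cdot(x-y)$ is flat, so we may replace $F$ by $\zeta\cdot(x-y)$ in the boundary terms. By \eqref{e:Omega} and the first step,
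\[K[b]u\approx H[b^\sharp]u,\qquad b^\sharp\sim\sum_lk^{-l}b_l^\sharp(y,t),\qquad b_0^\sharp=\frac{b(y,y,t)}{2t\,\varpi(y,y,t)}=\frac{b(y,y,t)}{\beta(y,t)}.\]

We can now solve $b^\sharp\sim\kappa$ recursively. At each step we have a function of $(y,t)\in X\times I$ supported in $\supp\kappa$, namely $\kappa\beta$ at the first step. We extend it off $X$ by a fixed retraction and a cut-off, and polarize. The next error is again supported in $\supp\kappa$. An asymptotic sum of the $b_j$ gives $K_k$.
\end{proof}

By Lemma~\ref{l:packet}(b) and \eqref{e:freq}, $A_kK_k\equiv\cB_k$ for an operator $\cB_k$ of the form \eqref{e:FIO}. If $\supp\chi$ is small, its leading coefficient at $x=y\in X$ is $\chi^2\tau(\mu+t)\beta$. This is the operator of Definition~\ref{d:regular}.

By a \emph{packet} we now mean a section $f=e^{ik\Psi(\cdot,y,t)}g\,e^{k\phi}s^k$, where $y\in\ol M\cap U$, $t\in I$, $g\in\cC^\infty_c(U)$, and $\ddbar g$ vanishes to infinite order at $y$. Estimates are uniform when $g$ ranges over a bounded set of $\cC_c^\infty(U)$. The frequency of $f$ is \eqref{e:freq}. By \eqref{e:imphase}, on both sides of $X$ we have
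\begin{equation}\label{e:packet}
|f|\leq Ce^{kt\rho},\qquad|\ddbar f|\leq C_jk^{-j}e^{kt\rho}\quad\text{for all }j.
\end{equation}

\begin{proposition}\label{p:local}
Let $\cH_k\subset H^0_{(2)}(M,L^k)$ be closed subspaces. Suppose that for some sufficiently small ball $U$
\begin{equation}\label{e:A}
\dist(f,\cH_k)=O(k^{-\infty})\quad\text{uniformly for all packets }f.\tag{A}
\end{equation}
Then $A_k\Pi_k-\cB_k$ is negligible for $\chi$ supported sufficiently close to $p$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:CF} and \ref{l:K}, $A_k\Pi_k-A_kK_k\Pi_k$ is negligible. For fixed $y$, the kernel $K_k^*(\cdot,y)$ is $k^{n+1}$ times an integral over $t$ of packets. So \eqref{e:A} gives $\norm{K_k(1-\Pi_k)}=O(k^{-\infty})$. The family $A_kK_k(1-\Pi_k)$ is tempered, hence negligible.
\end{proof}

\subsection{High frequencies}

\begin{lemma}\label{l:vanish}
Let $t_1>0$. Suppose that every $u\in\cH_k$ extends holomorphically to a fixed neighbourhood of $p$, where $|u|\leq Ck^Ce^{kt_1\rho_+}\norm u$. If $\supp\tau\subset(\mu(p)+t_1,\infty)$, then $A_k\Pi_k$ is negligible for $\chi$ supported sufficiently close to $p$.
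\end{lemma}

\begin{proof}
Repeat the proof of Lemma~\ref{l:CF} with $\kappa=0$, with $\lambda$ a large constant, and with the cycle
\[\Gamma'=(\ol M\times\{0\})\cup(X\times[0,t_1])\cup(\{\rho\geq0\}\times\{t_1\}).\]
Both \eqref{e:good} and \eqref{e:CF} remain valid. On $\Gamma'$ we have $t\rho(y)=t_1\rho_+(y)$, so $|\hat u(y)|e^{-k\phi_t(y)}\leq Ck^C\norm u$. For $y$ near $p$, all the frequencies \eqref{e:freq} stay away from $\supp\tau$. So $A_k$ annihilates the whole integral.
\end{proof}

\begin{lemma}\label{l:lewy}
Let $t_1>\tL(p)$. Every holomorphic section $u$ of $L^k$ on $M$ extends to a fixed neighbourhood of $p$. There, for all sufficiently small $\delta>0$,
\[|u|\leq e^{kt_1(\rho_++\delta)}\sup_{\{\rho\leq-\delta\}}|u|.\]
In particular, Lemma~\ref{l:vanish} applies to $H^0_{(2)}(M,L^k)$ with this $t_1$.
\end{lemma}

\begin{proof}
The Levi form has a negative eigenvalue at $p$. By the Hartogs--Kneser--Lewy theorem, holomorphic functions on the side $M$ therefore extend to a fixed neighbourhood of $p$.

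Choose $v\in T^{1,0}_pX$ with $\cL(v,\ol v)=-1$ and $\pr\ddbar\phi(v,\ol v)=\tL(p)$. For $x$ near $p$ there are discs $\Delta_x(z)=x+zv_x+z^2w_x$, smooth in $x$, with $v_p=v$ and
\[\rho(\Delta_x(z))=\rho(x)-|z|^2+O(|z|^3).\]
Take $\varepsilon>0$ with $(1+\varepsilon)\tL(p)<t_1$. If $x$ is near $p$ and $\delta$ is small, then $\rho\circ\Delta_x\leq-\delta$ on the circle $|z|^2=(1+\varepsilon)(\rho_+(x)+\delta)$. The mean of $\phi\circ\Delta_x$ on this circle is at most $\phi(x)+t_1(\rho_+(x)+\delta)$. The estimate follows because $\log|\hat u\circ\Delta_x|$ is subharmonic. For the last assertion take $\delta=1/k$ and use \eqref{e:mean}.
\end{proof}

By Cauchy's estimates on balls of radius comparable to $1/k$, Lemma~\ref{l:lewy} shows that $\Pi_k$ is tempered when $M$ is pseudoconcave.

\section{Bergman kernel asymptotics in the symmetric case}

In this section Assumption~\ref{a:sym} holds, and $\tau(D_k)$ denotes the functional calculus of the self-adjoint operator $D_k$ on $L^2(M,L^k)$. Thus
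\begin{equation}\label{e:flow}
\tau(D_k)=\int_\R\hat\tau(r)e^{irD_k}\,dr,
\end{equation}
where $\hat\tau$ is a Schwartz function and $e^{irD_k}$ is the action at time $r/k$. We measure forms with the invariant K\"ahler metric $iR^L$. The action is isometric, so the operators \eqref{e:flow} act on forms and commute with $\ddbar$, $\ddbar^*$ and $\Pi_k$. They preserve smoothness up to the boundary.

\subsection{A partial spectral gap}

\begin{proposition}\label{p:gap}
Let $\lambda_0<t_*$. There is $c>0$ such that, for large $k$,
\[\norm{\ddbar f}^2+\norm{\ddbar^*f}^2\geq ck\norm f^2\]
for all $L^k$-valued $(0,1)$-forms $f\in\Dom\ddbar\cap\Dom\ddbar^*$ in the spectral subspace of $D_k$ for $(-\infty,\lambda_0]$. Consequently, sections $u\in\Dom\ddbar$ in that spectral subspace satisfy
\begin{equation}\label{e:solve}
\norm{u-\Pi_ku}\leq Ck^{-1/2}\norm{\ddbar u}.
\end{equation}
\end{proposition}

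\begin{proof}
The smooth forms in $\Dom\ddbar^*$ are dense for the graph norm \cite{Ho65}. Applying operators \eqref{e:flow} and increasing $\lambda_0$ slightly, we may assume that $f$ is smooth.

Let $\ell$ be the least eigenvalue of $\cL$ relative to $R^L$ on $T^{1,0}X$. Normalize the norm of forms so that $R^L$ acts as the identity on $(0,1)$-forms. The Morrey--Kohn--H\"ormander formula \cite{Ho65}, \cite[Section 1.4]{MM07} gives
\begin{equation}\label{e:MKH}
\norm{\ddbar f}^2+\norm{\ddbar^*f}^2\geq\norm{\nabla^{0,1}f}^2+(k-C)\norm f^2+\int_X\ell\,|f|^2dS .
\end{equation}
The constant $C$ accounts for the curvature of the volume form $dv$.

Choose $\lambda_1\in(\lambda_0,t_*)$ and $c_1>0$ with $\tL\geq c_1$. On $X$ we have
\[-\ell\leq\frac1{2\tL}\leq\frac1{2\max(\lambda_1-\mu,c_1)}.\]
The product of the right side with $2(\lambda_0-\mu)$ is less than $1$ on all of $\ol M$. Hence there is a smooth positive function $q$ of $\mu$ such that
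\[q\geq-\ell\ \text{on }X,\qquad 2(\lambda_0-\mu)q\leq1-c\ \text{on }\ol M.\]
The divergence theorem for the vector field $q|f|^2N$ gives
\[\int_Xq|f|^2dS\leq2\re(q\nabla_Nf\,|\,f)+C\norm f^2.\]
Write $\nabla_N=-i\nabla_T+i\nabla_{T-iN}$. The field $T-iN$ has type $(0,1)$, and $-i\nabla_T=k(D_k-\mu)+O(1)$ on forms. Since $q$ is invariant, it commutes with $D_k$, so $(qD_kf\,|\,f)\leq\lambda_0(qf\,|\,f)$. Therefore
\begin{align*}
\int_Xq|f|^2dS&\leq2k\big(q(\lambda_0-\mu)f\,|\,f\big)+C\norm f\,\norm{\nabla^{0,1}f}+C\norm f^2\\
&\leq\big((1-c)k+C'\big)\norm f^2+\norm{\nabla^{0,1}f}^2.
\end{align*}
Inserting this in \eqref{e:MKH} proves the first claim.

The spectral subspaces form a subcomplex of the $\ddbar$-complex. The usual duality argument in this subcomplex gives $w$ with $\ddbar w=\ddbar u$ and $\norm w\leq Ck^{-1/2}\norm{\ddbar u}$. This implies \eqref{e:solve}.
\end{proof}

\subsection{Sections with bounded spectrum}

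\begin{lemma}\label{l:band}
Let $p\in X$ and $a>0$. Let $u\in H^0_{(2)}(M,L^k)$ lie in the spectral subspace of $D_k$ for $[\mu(p)-a,\mu(p)+a]$.
\begin{itemize}
\item[(a)] Near $p$, the section $u$ extends holomorphically to $\{\rho<1/k\}$, where $|u|\leq C_ak^{(n+1)/2}\norm u$.
\item[(b)] If $a$ is small and $k$ is large, then $|u(x)|^2\leq Ca^2k^{n+1}\norm u^2$ for all $x\in\ol M$ with $\dist(x,p)\leq a$. The constant $C$ does not depend on $a$.
\end{itemize}
In particular, $\Pi_{k,\tau}$ is tempered for every $\tau\in\cC_c^\infty(\R)$.
\end{lemma}

\begin{proof}
Near $p$ choose holomorphic coordinates $(z',w)$ with $T=\pr/\pr\im w$, so that $N=\pr/\pr\re w$. Take an invariant holomorphic frame and multiply it by $e^{\mu(p)w}$. In the new frame, $D_k-\mu(p)=k^{-1}\pr_w$ on holomorphic sections, and $N\phi=\mu-\mu(p)$.

Let $r\geq8/k$ be small and $\rho(x)<1/k$. The point $x_0=x-(0,r)$ satisfies $\rho(x_0)\leq-r/4$. Put $u_j=(D_k-\mu(p))^ju$. These sections are holomorphic, and $\norm{u_j}\leq a^j\norm u$. By \eqref{e:mean}, the series $\sum_j(kr)^j\hat u_j(x_0)/j!$ converges locally uniformly. It is the Taylor series of $\hat u$ in $w$, so it represents $\hat u(x)$ and extends it. We obtain
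\[|u(x)|^2\leq Ce^{2kr(a+\sup|\mu-\mu(p)|)}\,k^{n-1}(k+r^{-2})\norm u^2,\]
with the supremum taken on the segment from $x_0$ to $x$. Take $r=8/k$ for (a) and $r=1/(ka)$ for (b). The last assertion follows from (a), \eqref{e:mean} and Cauchy's estimates.
\end{proof}

In particular, sections smooth up to the boundary are dense in $H^0_{(2)}(M,L^k)$. So $\Pi_k$ is the projection considered in \cite{HLM22}.

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Let $\tilde\tau\in\cC^\infty_c(\R)$ be real and equal to $1$ on $\supp\tau$. Then $\Pi_{k,\tau}=\Pi_{k,\tau}\Pi_{k,\tilde\tau}^*$, so the derivatives of its kernel grow polynomially. It is therefore enough to prove all three statements in operator norm.

(a) Let $x$ be near $p$, and choose a holomorphic frame in which $\phi$ vanishes to second order at $x$. On holomorphic functions, $D_k-\mu(x)$ acts as $k^{-1}W+g$, where the vector field $W$ and the function $g$ are holomorphic and $g(x)=0$. Cauchy's estimates on the scale $k^{-1/2}$ give
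\[|(D_k-\mu(x))^ju|(x)\leq C_jk^{(n-j)/2}\norm u\]
for holomorphic $u$. Since $\mu(x)$ stays away from $\supp\tau$, we can write $\tau(\xi)=(\xi-\mu(x))^j\tau_j(\xi)$ with $\tau_j$ bounded. Apply the estimate to $\tau_j(D_k)\Pi_ku$. This gives $\norm{\chi\Pi_{k,\tau}}=O(k^{-\infty})$.

Now let $p\in X$. Let $A_k$ be the local cut-off of Section~\ref{s:cutoff}, formed with a function equal to $1$ near $\supp\chi$. On $\supp\chi$, the local and the global version of \eqref{e:flow} have the same integrand for $|r|\leq ck$. Hence $\norm{\chi(\tau(D_k)-A_k)}=O(k^{-\infty})$. Part (c) now follows from Lemmas~\ref{l:vanish} and \ref{l:lewy}.

(b) Choose $I\subset(0,t_*-\mu(p))$ with $\Sigma\subset I^\circ$. By Proposition~\ref{p:local} it suffices to verify \eqref{e:A}. If $U$ is small, the frequencies \eqref{e:freq} of all packets lie in a compact subset of $(-\infty,t_*)$. Let $\tau_1\in\cC^\infty_c((-\infty,t_*))$ equal $1$ near this set. For a packet $f$, Lemma~\ref{l:packet}(a) and the spectral theorem give $\norm{f-\tau_1(D_k)f}=O(k^{-\infty})$. By \eqref{e:packet}, the form $\ddbar\tau_1(D_k)f=\tau_1(D_k)\ddbar f$ has norm $O(k^{-\infty})$. Now \eqref{e:solve} yields \eqref{e:A}.
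\end{proof}

\section{Bergman kernel asymptotics without symmetry}

In this section Assumption~\ref{a:proj} holds. We call a function $v$ \emph{admissible} if $\phi+v$ is plurisubharmonic for every local weight $\phi$. Examples are $0$ and $\frac1k\log|u|$ with $u$ holomorphic. For the Laplacian of a fixed K\"ahler metric, admissible functions satisfy $\Delta v\geq-C$.

\subsection{The extremal function}
We first note that
\begin{equation}\label{e:BW}
G\leq C\rho_+\quad\text{near }\ol M.
\end{equation}
In case (b) this follows from Lemma~\ref{l:lewy} with $\delta\to0$. In case (a), the maximum principle bounds $G$ by the smooth solution of $\Delta w=-C$ on $M'\setminus\ol M$ with $w|_X=0$.

At a point $q\in X$ we can choose holomorphic coordinates $z=(z',w)$ and a frame, locally continuous in $q$, such that
\begin{equation}\label{e:normal}
\rho=\rho_0+O(|w||z|+|z|^3),\qquad\phi=\phi_0+O(|w||z|+|z|^3).
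\end{equation}
Here $\rho_0=\re w+\cL_q(z',\ol{z'})$ and $\phi_0=\frac12R^L_q(z',\ol{z'})$. Under the scaling $(z',w)\mapsto(z'/\sqrt k,w/k)$, the functions $k\rho$ and $k\phi$ converge locally uniformly to $\rho_0$ and $\phi_0$.

\begin{lemma}\label{l:BM}
We have $\sup_M|u|^2\leq Ck^{n+1}\norm u^2$ for $u\in\cH_k$, and $\Pi_k$ is tempered.
\end{lemma}

\begin{proof}
Suppose that $|u|$ attains its maximum $1$ on $\ol M$ at $x$. If $\rho(x)\leq-1/k$, use \eqref{e:mean}. Otherwise rescale at the nearest boundary point. By \eqref{e:BW}, the function $\hat u(z'/\sqrt k,w/k)$ is bounded on each fixed ball, and so is its gradient. Its modulus is at least $c$ at the image of $x$, which stays in a bounded set. Hence $|u|\geq c$ on a subset of $M$ of volume at least $ck^{-n-1}$. This proves the inequality. Together with \eqref{e:BW} and Cauchy's estimates, it shows that $\Pi_k$ is tempered.
\end{proof}

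Fix $p\in X$. We need a manifold $\widetilde M$ on which $\ddbar$ can be solved. In case (a) we take $\widetilde M=M'$.

In case (b), let $s_Y$ be a section of a power $L^m$ on $M'$ whose zero set $Y$ misses $p$. Then $M'\setminus Y$ is Stein. By Rossi's theorem \cite{Ro63}, the envelope of holomorphy $\widetilde M$ of $M\setminus Y$ is a Stein Riemann domain over $M'\setminus Y$. By the extension in Lemma~\ref{l:lewy}, it also contains a small ball around $p$. We pull back $L$ and all metrics to $\widetilde M$. Elements of $\cH_k$ extend to $\widetilde M$, because $L^k$ is a direct summand of a trivial bundle on $M'\setminus Y$. Conversely, a holomorphic section on $\widetilde M$ that is square integrable on $M\setminus Y$ extends across $Y\cap M$ and belongs to $\cH_k$. In statements about $\widetilde M$ we write $M$ for $M\setminus Y$.

In both cases \eqref{e:G} defines $G$ on $\widetilde M$, and $G$ is locally bounded above. In case (a) we have just seen this. In case (b), holomorphic functions on a compact subset of $\widetilde M$ are bounded by their maximum on a compact subset of $M\setminus Y$, and we apply this to $u^m/s_Y^k$.

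\begin{lemma}\label{l:max}
The function $G$ is continuous. It is the largest admissible function on $\widetilde M$ that is $\leq0$ on $M$. Moreover $G\geq c\rho_+$ near $p$, and $G\geq0$ everywhere.
\end{lemma}

\begin{proof}
This is the argument of \cite{De92}; compare \cite{GZ05,Be10}. Let $v$ be admissible, with $v\leq0$ on $M$ and $v(x)>-\infty$. The Ohsawa--Takegoshi theorem \cite{OT87} gives, for every plurisubharmonic $\psi$ on a ball around $x$, a holomorphic $g$ with $g(x)=e^{\psi(x)}$ and $\int|g|^2e^{-2\psi}\leq C$. Take $\psi=(k-k_0)(\phi+v)$ and cut $g$ off. Then solve $\ddbar$ on $\widetilde M$ with the weight $\psi+k_0\phi+n\chi\log|z-x|$, where $\chi$ is a cut-off at $x$ and $k_0$ is large and fixed. We obtain holomorphic sections $u_k$ of $L^k$ with
\[|u_k(x)|\geq ce^{(k-k_0)v(x)},\qquad\int_{\widetilde M}|u_k|^2e^{-2(k-k_0)v}\,dv\leq C.\]
So $u_k\in\cH_k$ and $\norm{u_k}\leq C$. Lemma~\ref{l:BM} and $k\to\infty$ give $G(x)\geq v(x)$.

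The upper semicontinuous regularization of $G$ is such a function $v$, so it equals $G$. By definition, $G$ is also lower semicontinuous. Finally, let $\rho$ be a defining function that is smooth on all of $M'$. Then $\max(0,c\rho)$ is admissible for small $c$.
\end{proof}

\begin{lemma}\label{l:slope}
The limit $\sigma(p)$ exists, the function $\sigma$ is continuous, and $0<\sigma\leq\tL$.
\end{lemma}

\begin{proof}
We work in a coordinate ball of radius $2R$ around $p$, on which $\phi-c|z|^2$ is plurisubharmonic. Let $d$ be the Euclidean signed distance to $X$, and $\nu_q$ the outer unit normal at $q\in X$. It suffices to show that $G/d$ has a limit at $p$.

\emph{Step 1.} Let $0<\varepsilon<1$. We claim that there is a neighbourhood $W$ of $p$ in $X$ such that
\begin{equation}\label{e:transl}
(1-\varepsilon)\,G(q+r\nu_q)\leq G(q'+r\nu_{q'})+Cr^2,\qquad q,q'\in W,\quad0<r<R.
\end{equation}
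Choose a complex affine isometry $g$ with $g(q')=q$ and $dg(\nu_{q'})=\nu_q$, tending to the identity as $q,q'\to p$. Let $E$ be $\phi\circ g-\phi$ minus its affine Taylor polynomial at $q'$. Given $\eta>0$, for small $W$ we have
\[|E|\leq\eta|z-q'|^2,\qquad|d\circ g-d|\leq\eta|z-q'|^2,\qquad|G\circ g-G|\leq\eta\]
on the ball $|z-q'|\leq R$. The function
\[v=(1-\varepsilon)(G\circ g+E)-\varepsilon c|z-q'|^2\]
is admissible on this ball. On $M$, \eqref{e:BW} gives $G\circ g\leq C\eta|z-q'|^2$, so $v\leq0$ there if $\eta$ is small compared with $\varepsilon$. Near the boundary of the ball,
\[v\leq G+\eta+\eta R^2-\varepsilon cR^2<G.\]
Thus $\max(v,G)$, extended by $G$, is admissible on $\widetilde M$ and $\leq0$ on $M$. By Lemma~\ref{l:max}, $v\leq G$. Evaluating at $q'+r\nu_{q'}$ gives \eqref{e:transl}.

\emph{Step 2.} Put $m(r)=\sup_{q\in W}G(q+r\nu_q)$, so that $m(r)\leq Cr$. Fix $\delta>0$ small compared with $W$. For $q\in X$ close to $p$ and small $r_0$, consider
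\[w=\frac{m(r_0)}{r_0}\,d+C_1d(r_0-d)+C_2r_0\frac{|z-q|^2}{\delta^2}\quad\text{on }\{0<d<r_0,\ |z-q|<\delta\}.\]
If $C_2$ is large, then $w\geq G$ on the boundary of this region. If $C_1$ is large and $r_0$ is small, then $\Delta w\leq\Delta G$ inside it. Hence $G\leq w$. In particular, $G(q+r\nu_q)/r\leq m(r_0)/r_0+C'r_0$ for $r<r_0$. Combining this with \eqref{e:transl}, we get
\[\limsup_{x\to p}\frac Gd\leq\liminf_{r_0\to0}\frac{m(r_0)}{r_0}\leq\frac1{1-\varepsilon}\liminf_{x\to p}\frac Gd,\]
where $x$ stays outside $\ol M$.

So the limit exists at every $p$, and it is then automatically continuous on $X$. It is positive by Lemma~\ref{l:max}, and at most $\tL$ by Lemma~\ref{l:lewy}.
\end{proof}

\subsection{The asymptotic expansion}

\begin{proof}[Proof of Theorem~\ref{t:proj}]
Let $I\subset(0,\sigma(p))$ be compact. Choose $\varepsilon>0$ with $(1-\varepsilon)\sigma(p)>\max I$, and put $v=(1-\varepsilon)G$. If $U$ is small, then $v\geq t\rho$ on $U$ for all $t\in I$. By \eqref{e:packet}, every packet $f$ satisfies
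\[\int|\ddbar f|^2e^{-2kv}\,dv=O(k^{-\infty}).\]
The metric $h^{L^k}e^{-2kv}$ has curvature at least $\varepsilon kR^L$. So we can solve $\ddbar w=\ddbar f$ on $\widetilde M$ with $\int|w|^2e^{-2kv}\,dv=O(k^{-\infty})$. Since $v=0$ on $M$, we get $f-w\in\cH_k$ and $\norm w=O(k^{-\infty})$. This is \eqref{e:A}, and it persists for every larger space of holomorphic sections. Proposition~\ref{p:local} gives both regularity statements.

If $t_1>\sigma(p)$, then $G\leq t_1\rho_+$ near $p$. By Lemma~\ref{l:BM}, every $u\in\cH_k$ satisfies $|u|\leq Ck^{(n+1)/2}e^{kt_1\rho_+}\norm u$ there. Lemma~\ref{l:vanish} shows that $\Pi_k$ vanishes on $(\sigma(p),\infty)$. The remainders are $\equiv0$ because $\Pi_k=\Pi_k\Pi_k^*$ is tempered.
\end{proof}

\section{Proof of Theorem~\ref{t:peak} on peak sections}

\begin{proof}[Sufficiency]
Let $(p,t_0)$ be a peak. Put $F=(s_1/s_0,\dots,s_n/s_0)$ and $\phi=-\frac1m\log|s_0|$. Near $p$, the map $F$ gives coordinates $z$, and $\phi$ is a local weight of $L$. On $M$ we have $\phi\geq c\dist(\cdot,p)^2$ and $|F|\leq Ce^{m\phi}$.

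The function $\phi_{t_0}=\phi+t_0\rho$ has a critical point at $p$, and its restriction to $X$ has a non-degenerate minimum there. After replacing $\rho$ by $\rho+C\rho^2$, its real Hessian is positive definite. Hence $t_0<\tL(p)$. Moreover, for $t$ near $t_0$, the function $\phi_t$ is convex on the closure of a coordinate ball $V=\{|z|<r\}$.

We construct plurisubharmonic weights on $\C^n$. On the part of $M$ outside the ball $\{x\in V:|z|<r/2\}$ we have $\phi\geq c_0>0$. So there is $\varepsilon\in(0,1/m)$ such that $\varepsilon\log(2|F|/r)\leq\phi/2$ on that part. Let $\psi_t^0$ be the supremum of the tangent affine functions of $\phi_t$ at the points $|z|\leq\delta$. If $\delta<r/4$ and $|t-t_0|$ are small, then $|\psi_t^0|<\min(c_0/2,\varepsilon\log2)$ for $|z|\leq r$. Put
\[\psi_t=\max\big(\psi_t^0,\ \varepsilon\log(2|z|/r)\big)\ \text{ for }|z|<r,\qquad\psi_t=\varepsilon\log(2|z|/r)\ \text{ for }|z|\geq r.\]
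These functions are plurisubharmonic and uniformly Lipschitz, and
\begin{equation}\label{e:psi}
\psi_t=\phi_t\ \text{for }|z|\leq\delta,\qquad\psi_t\circ F\leq\phi\ \text{on }M\cap V,\qquad\psi_t\circ F\leq\phi/2\ \text{on }M\setminus V.
\end{equation}

Write $k=jm+l(m+1)$ with $0\leq l<m$. Let $f=g\,s_0^js'^l$ be a packet supported in $|z|<\delta$, with $t$ near $t_0$. By \cite[Theorem 4.4.2]{Ho90}, \eqref{e:packet} and \eqref{e:psi}, we can solve $\ddbar w=\ddbar g$ on $\C^n$ with
\[\int|w|^2e^{-2k\psi_t}(1+|z|^2)^{-2}\leq\int|\ddbar g|^2e^{-2k\psi_t}=O(k^{-\infty}).\]
The function $Q=g-w$ is entire. The mean value inequality on balls of radius $1/k$ gives $|Q|\leq Ck^n(1+|z|)e^{k\psi_t}$. So $Q$ is a polynomial of degree at most $\varepsilon k+1$, which is at most $j$ for large $k$. Hence $u=(Q\circ F)\,s_0^js'^l$ is a bounded holomorphic section of $L^k$ on $M$.

By \eqref{e:psi}, the norm of $u-f$ in $L^2(M\cap V)$ is $O(k^{-\infty})$. On $M\setminus V$ we have $|u|\leq Ck^ne^{-(k/2-C)\phi}=O(k^{-\infty})$. This proves \eqref{e:A}, and Proposition~\ref{p:local} applies.
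\end{proof}

\begin{proof}[Necessity]
Suppose that $\Pi_k$ is regular at $p$ near $t_0$. Take a real $\tau$ equal to $1$ near $t_0$, and $\chi=1$ near $p$. Let $f$ be a packet with $y=p$ and $t=t_0$. By Lemma~\ref{l:packet}(a), both $A_kf$ and $A_k^*f$ equal $f+O(k^{-\infty})$.

Solve $\ddbar$ on the ball $U$ with the weight $\phi_{t_0}$, which is at most $\phi$ on $M$. This shows that $f$ is $O(k^{-\infty})$-close in $L^2(M\cap U)$ to a holomorphic section. Lemmas~\ref{l:CF} and \ref{l:K} then give $A_kK_kf=A_kf+O(k^{-\infty})$. Modulo $O(k^{-\infty})$ we obtain
\[\norm{\Pi_kf}^2=(A_k\Pi_kf\,|\,f)=(A_kK_kf\,|\,f)=(A_kf\,|\,f)=\norm f^2.\]
Hence $\norm{f-\Pi_kf}=O(k^{-\infty})$.

If $M$ is pseudoconcave, put $u=\Pi_kf$. Under Assumption~\ref{a:sym}, put $u=\Pi_{k,\tilde\tau}f$, where $\tilde\tau=1$ near the frequency of $f$ for the action. In both cases, Lemma~\ref{l:lewy} or Lemma~\ref{l:band} shows that $u$ is holomorphic near $\ol M$, and that $u-f=O(k^{-\infty})$ in $\cC^\infty(\ol M)$.

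Apply this to a packet $f_0$ whose amplitude is a cut-off with values in $[0,1]$, equal to $1$ near $p$, and to $f_j=z_jf_0$ for $1\leq j\leq n$. Their $1$-jets at $p$ form a basis of the holomorphic $1$-jets. After a linear change $\mathrm{Id}+O(k^{-\infty})$, the corresponding holomorphic sections $s_0,\dots,s_n$ have exactly the same $1$-jets. Then $|s_0(p)|=1$ and $d\log|s_0|=kt_0\,d\rho$ at $p$. By \eqref{e:imphase}, for large $k$,
\[|s_0|\leq e^{-c\dist(\cdot,p)^2}+O(k^{-\infty})\dist(\cdot,p)^2\leq1-c'\dist(\cdot,p)^2\quad\text{on }M.\]
Fix one large value $k=m$, and use $k=m+1$ to obtain $s'$. So $(p,t_0)$ is a peak.
\end{proof}

\section{Application to the full Bergman kernel and examples}

\subsection{Leading asymptotics up to the boundary}

\begin{proof}[Proof of Theorem~\ref{t:full}]
It suffices to treat subsequences of points $x_k$ along which $k\rho(x_k)\to r\in[-\infty,0]$. If $r=-\infty$, both sides are $o(k^{n+1})$ by \eqref{e:mean}. So we may assume that $r$ is finite and $x_k\to p\in X$. Note that $i\Psi(x,x,t)=2t\rho(x)+O(\rho(x)^2)$.

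(a) Write $\tau=\tau_1+\tau_2$, where $\mu(p)\notin\supp\tau_1$, $|\tau_2|\leq|\tau|$, and $\tau_2$ is supported within distance $a$ of $\mu(p)$. Theorem~\ref{t:sym}(b) gives the formula for $\tau_1$. By Lemma~\ref{l:band}(b), $|\Pi_{k,\tau_2}(x_k,x_k)|\leq Ca^2k^{n+1}$ for large $k$. The integral belonging to $\tau_2$ is also $O(a^2)$. Now let $a\to0$.

(b) Write $\sigma=\sigma(p)$ and $\beta(t)=\beta(p,t)$. Since the function $\sigma$ is continuous, we must show that
\[k^{-n-1}\Pi_k(x_k,x_k)\to\int_0^\sigma e^{2tr}\beta(t)\,dt.\]

Let $\tau\in\cC^\infty_c((0,\sigma))$ with $0\leq\tau\leq1$, and let $\chi=1$ near $p$. By Theorem~\ref{t:proj}, and by Lemma~\ref{l:packet}(b) applied to $A_k\cB_k^*$,
\[k^{-n-1}(A_k\Pi_k)(x_k,x_k)\to\int\tau e^{2tr}\beta\,dt,\qquad k^{-n-1}(A_k\Pi_kA_k^*)(x_k,x_k)\to\int\tau^2e^{2tr}\beta\,dt.\]
The Cauchy--Schwarz inequality gives $|(A_k\Pi_k)(x,x)|^2\leq\Pi_k(x,x)\,(A_k\Pi_kA_k^*)(x,x)$. Letting $\tau$ increase to $1$ on $(0,\sigma)$, we obtain the lower bound.

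For the upper bound choose $u_k\in\cH_k$ with $\norm{u_k}=1$ and $|u_k(x_k)|^2=\Pi_k(x_k,x_k)$. Use the coordinates \eqref{e:normal} at $x_k'$, and put
\[F_k(z',w)=k^{-(n+1)/2}\hat u_k(z'/\sqrt k,w/k).\]
By Lemma~\ref{l:BM} and \eqref{e:BW}, a subsequence converges locally uniformly to an entire function $F$. We may assume that the rescaled points $x_k$ converge to $(0,w_0)$, where $\re w_0=r$. Let $v_0$ be the density of $dv$ at $p$ in these coordinates. By Fatou's lemma and the definition of $\sigma$,
\[v_0\int_{\{\rho_0<0\}}|F|^2e^{-2\phi_0}\leq1,\qquad|F(0,w)|\leq Ce^{\sigma(\re w)_+}.\]
Averaging over the rotations $z'\mapsto e^{i\alpha}z'$ shows that the integral bound also holds with $F(0,w)$ in place of $F(z',w)$. In particular, $F(0,\cdot)$ is square integrable on some vertical line. The Paley--Wiener theorem gives $F(0,w)=\int_0^\sigma\gamma(t)e^{tw}\,dt$ with $\gamma\in L^2$.

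We apply Plancherel's theorem in $\im w$ and then integrate in $\re w$ and $z'$. The Gaussian integral converges because $\sigma\leq\tL(p)$. With the determinant taken in the coordinates $z'$, we get
\[1\geq v_0\int_0^\sigma|\gamma(t)|^2\,\frac{2\pi}{2t}\,\frac{\pi^{n-1}}{\det(R^L_p+2t\cL_p)}\,dt=\int_0^\sigma\frac{|\gamma(t)|^2}{\beta(t)}\,dt.\]
Hence $|F(0,w_0)|^2\leq\int_0^\sigma e^{2tr}\beta(t)\,dt$, which is the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:measure}]
At each point of $M$, the density of $k^{-n}\Pi_k(x,x)\,dv$ tends to that of $(\frac i{2\pi}R^L)^n/n!$. The upper bound follows from the mean value inequality on balls of radius $k^{-1/2}\log k$. The lower bound follows from Tian's theorem on $M'$ \cite{Ti90}, since restriction to $M$ decreases norms. By \eqref{e:mean}, the convergence is dominated on compact subsets of $M$.

Also by \eqref{e:mean}, the layer $A/k\leq|\rho|\leq\varepsilon$ carries mass at most $C(\varepsilon+1/A)$. By Theorem~\ref{t:full}(b), the measure on the layer $|\rho|\leq A/k$ converges to
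\[\Big(\int_0^\sigma(1-e^{-2tA})\frac{\beta}{2t}\,dt\Big)dS.\]
Let $A\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{Complements of ellipsoids}\label{s:example}
Let $M'=\C\mathbb P^n$ and $L=\mathcal O(1)$. Let $M$ be the complement of the closure of
\[B=\Big\{z\in\C^n:\ \sum_ja_j|z_j|^2<1\Big\},\qquad a_1>a_2\geq\dots\geq a_n>0.\]
For small $c>0$, the bundle $L$ has a $U(n)$-invariant metric of positive curvature with $\phi=c|z|^2$ near $\ol B$. Take $\rho=\frac12(1-\sum a_j|z_j|^2)$ near $\ol B$. By Hartogs' theorem, the two cases of Assumption~\ref{a:proj} coincide here.

The function $\phi+(2c/a_1)\rho$ is plurisubharmonic and does not depend on $z_1$. So $(2c/a_1)\rho_+$ is admissible. The maximum principle on the discs in the $z_1$-direction shows that it is the largest admissible function which is $\leq0$ on $M$. Hence
\[\sigma=2c/a_1\quad\text{on }X.\]
On the other hand, $\tL>2c/a_1$ unless $\pr/\pr z_1$ lies in $T^{1,0}X$, that is, unless $z_1=0$. So at almost every boundary point the kernel vanishes on a whole interval of frequencies where $R^L+2t\cL$ is positive.

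The action $z\mapsto e^{-i\eta}z$ satisfies Assumption~\ref{a:sym} for an invariant volume form. Up to a constant depending on the lift, $\mu=-2c|z|^2$ near $X$. Therefore
\[\max_X\mu=-\frac{2c}{a_1},\qquad t_*=\frac{2c}{a_1}-\frac{2c}{a_n}.\]
If $a_1\geq2a_n$, then $\max_X\mu\geq t_*$. So Assumption 1.3 of \cite{HLM22} fails for every lift of the action, while Theorems~\ref{t:sym}, \ref{t:proj} and \ref{t:full} apply.

\end{document}
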